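\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SE}{\mathbb{S}(\mathcal{E})}
\newcommand{\mor}{\longrightarrow}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\coker}{coker}
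\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Tr}{Tr}

\title[The Exceptional Sequence on a Noncommutative Del Pezzo Surface]
{The Exceptional Sequence on a Noncommutative Del Pezzo Surface: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Thanhoffer de Volcsey and Presotto showed that a noncommutative $\PP^1$-bundle of rank $(4,1)$ over $\PP^1$ is noetherian and has a full exceptional sequence of length 4, whose Euler form belongs to no commutative Del Pezzo surface. We give a short, self-contained proof, valid in every characteristic. Noetherianity follows from a closed formula for central elements in a generalized preprojective algebra. The $\Ext$-groups and fullness follow from the exactness of a three-term complex, which is proved by induction on the degree.
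\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of Results}

De Thanhoffer de Volcsey and Van den Bergh \cite{dTVdB} classified the bilinear forms on $\ZZ^4$ that behave like the Euler form of a surface with an exceptional sequence of length 4. Their list includes
\begin{equation}\label{eq:gram}
\begin{bmatrix}
1&2&1&5\\
0&1&0&4\\
0&0&1&2\\
0&0&0&1
\end{bmatrix},
\end{equation}
which no commutative Del Pezzo surface realizes. In \cite{dTP}, de Thanhoffer de Volcsey and Presotto found a noncommutative realization. They apply Van den Bergh's construction of noncommutative $\PP^1$-bundles \cite{VdB} to a bimodule $\E$ of rank $(4,1)$ over smooth varieties $X$ and $Y$. Such a bimodule is determined by a finite map $f:Y\to X$ of degree 4 and a line bundle $\LL$ on $Y$, and is written ${}_f\LL_{\Id}$. The construction produces a sheaf $\ZZ$-algebra $\SE$, a category $Z=\Proj(\SE)$ and pullback functors $\Pi_n^*:\Qcoh(X_n)\to Z$, where $X_n$ is $X$ or $Y$ according to the parity of $n$.

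Our purpose is to reprove their results directly from the definitions. The first two hold over any base.

\begin{theorem*}[see \ref{thm:noeth} and \ref{cor:ranks}]
The category $\Gr(\SE)$ is locally noetherian, and the bimodules $\SE_{n,m}$ are locally free of explicitly known ranks.
\end{theorem*}

\begin{theorem*}[see \ref{thm:ext}]
For $m\ge n-1$ and quasi-coherent sheaves $\F$ on $X_m$ and $\G$ on $X_n$,
\[
\Ext^i_Z(\Pi_m^*\F,\Pi_n^*\G)\cong \Ext^i_{X_m}(\F,\G\otimes\SE_{n,m}).
\]
\end{theorem*}

The main result is \cite[Theorem 5.1]{dTP}. Write $\D$ for the category of objects in the derived category of $Z$ whose cohomology is bounded and noetherian.

\begin{theorem*}[see \ref{thm:main}]
Let $X=Y=\PP^1$ and $\E={}_f\LL_{\Id}$. Then $\D$ is $\Ext$-finite and
\[
\big(\Pi_1^*\OO,\ \Pi_1^*\OO(1),\ \Pi_0^*\OO,\ \Pi_0^*\OO(1)\big)
\]
is a full exceptional sequence in $\D$. It is strong if and only if $\deg\LL\ge0$, and for $\LL=\OO$ its Gram matrix is \eqref{eq:gram}. For every $\LL$, replacing the first two terms by $\Pi_1^*\LL$ and $\Pi_1^*\LL(1)$ gives a full strong exceptional sequence with Gram matrix \eqref{eq:gram}.
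\end{theorem*}

The condition on $\deg\LL$ is a small correction. In \cite{dTP} strongness is asserted for all $\E$, but the computation is made for $\LL=\OO$.

The proof in \cite{dTP} has three substantial ingredients, and we replace each of them.
\begin{itemize}
\item Noetherianity is deduced there from the main theorem of \cite{PdT}, whose proof classifies the commutative Frobenius algebras of dimension 4, computes two extreme cases and then uses deformations and base change. We write down central elements by a single formula and check it with the adjugate of a $3\times3$ matrix (Lemma \ref{lem:central}).
\item The Euler sequence is obtained there from a modified theory of point modules and a simultaneous induction on six dimension formulas. We compare coefficients in two dual bases (Proposition \ref{prop:regular}).
\item The $\Ext$-formula and the finiteness statements rest there on the internal $\Hom$-functors and local cohomology of \cite{Nym1,Nym2}. We observe that any module satisfying the Euler sequence in high degrees has a two-term resolution by pullbacks (Lemma \ref{lem:resolution}). This leads to the $\Ext$-formula, to fullness and to $\Ext$-finiteness.
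\end{itemize}
Apart from textbook algebra and geometry, we use only duality for a finite flat map and the formal properties of quotient categories. Both are recalled where they are needed.

Several of the ideas have earlier sources. Finiteness of the generalized preprojective algebra over the subalgebra generated by its central elements of degree 4 is a theorem of \cite{PdT}; what we add is the formula and its direct verification. The Clifford relations that we draw from it appear, with 2 invertible, in the work of Belmans, Presotto and Van den Bergh \cite{BPV}. They compare $Z$ with the orders constructed in \cite{BP}, and quote the exceptional sequence on $Z$ from \cite{dTP}. The closest precedent for Proposition \ref{prop:regular} is the inductive non-zero-divisor argument of Chan and Nyman \cite[\S3]{CN1} for bimodules of rank $(2,2)$ over fields. Over division rings, the Euler sequence and a Beilinson equivalence are known for more general ranks, including $(4,1)$ \cite{Nym3,CN2}. Finally, our regular modules and their resolutions are modelled on Castelnuovo--Mumford regularity and on the theorems of Beilinson \cite{Bei} and Orlov \cite{Orl}. For the analogue of Orlov's theorem in rank $(2,2)$, see \cite{Rai}.

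\section{Modules over Symmetric Sheaf $\ZZ$-Algebras}

\subsection{Definitions}
We recall the construction of \cite{VdB,dTP} in the language of functors.

\begin{convention}
The field $\Bbbk$ is algebraically closed, $X$ and $Y$ are smooth varieties over $\Bbbk$, and $\E$ is a locally free $X$-$Y$-bimodule of rank $(4,1)$. Thus $\E$ is a coherent sheaf on $X\times Y$, its support is finite over both factors, and its direct images on $X$ and $Y$ are locally free of ranks 4 and 1. We put $X_j=X$ for even $j$ and $X_j=Y$ for odd $j$.
\end{convention}

As in \cite[\S3]{dTP}, we first put $\E$ in a standard form. Let $h:W\to Y$ be the projection from the scheme-theoretic support of $\E$. The composite $\OO_Y\to h_*\OO_W\hookrightarrow\mathcal{E}nd(h_*\E)=\OO_Y$ is the identity, so the finite map $h$ is an isomorphism. Hence
\[
\E={}_f\LL_{\Id}:=(f,\Id)_*\LL
\]
for a finite map $f:Y\to X$ and a line bundle $\LL$ on $Y$. Line bundles over semilocal rings are trivial, so $f_*\OO_Y$ is locally isomorphic to $f_*\LL$, and $f$ is flat of degree 4.

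The iterated duals $\E^{*j}$, $j\in\ZZ$, are defined by the requirement that each of the functors
\[
T_j=-\otimes\E^{*j}:\Qcoh(X_j)\mor\Qcoh(X_{j+1})
\]
be left adjoint to the next. Let $\eta_j:\Id\to T_{j+1}T_j$ be the units. Put $\omega_{Y/X}=\omega_Y\otimes f^*\omega_X^{-1}$. Duality for $f$ \cite[III, \S\S6--8]{RD} says that $f_*\omega_{Y/X}\cong\mathcal{H}om(f_*\OO_Y,\OO_X)$ as $f_*\OO_Y$-modules, and that $f^*(-)\otimes\omega_{Y/X}$ is right adjoint to $f_*$. Therefore
\[
T_{2i}=f^*(-)\otimes\LL\otimes\omega_{Y/X}^{i},\qquad
T_{2i+1}=f_*\big(-\otimes\LL^{-1}\otimes\omega_{Y/X}^{-i}\big).
\]
These functors are exact and preserve direct sums and coherence. Together with the units, they are compatible with restriction to an open set $U\subset X$ and its preimage.

The \emph{symmetric sheaf $\ZZ$-algebra} $\A=\SE$ is generated over the $\A_{j,j}=\OO_{X_j}$ by the bimodules $\A_{j,j+1}=\E^{*j}$, with the images of the units $\OO_{X_j}\to\E^{*j}\otimes\E^{*(j+1)}$ as relations. A graded right $\A$-module $M$ therefore consists of sheaves $M_j\in\Qcoh(X_j)$ and maps $\mu_j:T_jM_j\to M_{j+1}$ such that each sequence
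\begin{equation}\label{eq:K}
K_j(M):\qquad 0\mor M_j\xrightarrow{\ \nu_j\ }T_{j+1}M_{j+1}\xrightarrow{\ \mu_{j+1}\ }M_{j+2}\mor0
\end{equation}
is a complex. Here $\nu_j=T_{j+1}(\mu_j)\circ\eta_j$ is the adjoint of $\mu_j$. In the category $\Gr(\A)$ of these modules, kernels and colimits are computed degreewise, and $K_j$ is an exact functor.

The functor $M\mapsto M_n$ has the left adjoint $P_n$ given by $(P_n\G)_j=\G\otimes\A_{n,j}$. The module $M=P_n\G$ can be built recursively:
\begin{equation}\label{eq:recursion}
M_j=0\quad(j<n),\qquad M_n=\G,\qquad M_{j+2}=\coker\nu_j\quad(j\ge n-1).
\end{equation}
Indeed, for any module $N$, a map $\G\to N_n$ extends uniquely to the module \eqref{eq:recursion}, one degree at a time. Note that $M_{n+1}=T_n\G$, and that $K_j(P_n\G)$ is exact at its middle term for every $j$. The modules $P_n\G$ with $\G$ coherent have coherent components and generate $\Gr(\A)$, which is thus a Grothendieck category.

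\subsection{The Local Picture}\label{subsec:local}

\begin{lemma}\label{lem:bases}
The variety $X$ is covered by finitely many affine open sets $U$ with the following properties. The line bundle $\LL$ is trivial on $f^{-1}U$. Moreover, for $R=\OO(U)$ and $S=\OO(f^{-1}U)$ there are an $R$-linear map $\lambda:S\to R$ and $R$-bases $a_1,\dots,a_4$ and $b_1,\dots,b_4$ of $S$ such that
\[
\lambda(a_ib_j)=\delta_{ij},\qquad a_1=b_4=1.
\]
\end{lemma}

\begin{proof}
The data spread out from the local ring of a closed point, so we may take $R$ to be such a local ring. Then $S$ is semilocal, and the invertible $S$-modules $\LL$ and $\Hom_R(S,R)$ are free. Let $\lambda$ generate the latter, so that the pairing $\lambda(ss')$ is perfect and $\lambda$ is split surjective.

The kernel of $\lambda$ on $S\otimes_R\Bbbk$ is a hyperplane. By nondegeneracy it is not an ideal, so it differs from each of the finitely many maximal ideals. Since $\Bbbk$ is infinite, it contains a unit. Lift this to a unit $c\in\ker\lambda$ and replace $\lambda$ by $\lambda(c\,\cdot)$. Now $\lambda(1)=0$. Extend $a_1=1$ to a basis $a_1,a_2,a_3$ of $\ker\lambda$ and choose $a_4$ with $\lambda(a_4)=1$. The dual basis has $b_4=1$.
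\end{proof}

Fix such a set $U$ and put $\Delta=\sum a_i\otimes b_i$. If we use $\lambda$ to identify $S\otimes_RS$ with the bilinear forms on $S$, then $\Delta$ is the form $\lambda(ss')$. Hence
\begin{equation}\label{eq:Delta}
\Delta=\sum b_i\otimes a_i,\qquad (s\otimes1)\Delta=(1\otimes s)\Delta,\qquad (\lambda\otimes1)\Delta=(1\otimes\lambda)\Delta=1.
\end{equation}
The functor $-\otimes_RS$ is left adjoint to restriction of scalars, with unit $v\mapsto v\otimes1$. By \eqref{eq:Delta} it is also right adjoint to it, with unit $w\mapsto\sum wa_i\otimes b_i$ and counit $1\otimes\lambda$. Over $U$ we have $T_0\cong-\otimes_RS$. By uniqueness of adjoints we may therefore take the $T_j$ to be these two functors alternately, and the $\eta_j$ to be these two units.

Over $U$, a module $M$ is thus given by $R$-modules $M_j$ for even $j$, $S$-modules $M_j$ for odd $j$, and $R$-linear maps $M_j\to M_{j+1}$. We call these maps $\iota$ for even $j$ and $\pi$ for odd $j$, and we write them on the right. The complex $K_j(M)$ becomes
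\begin{align}
&M_j\xrightarrow{\ \iota\ }M_{j+1}\xrightarrow{\ \pi\ }M_{j+2}&&(j\text{ even}),\label{eq:even}\\
&M_j\xrightarrow{\ \nu\ }M_{j+1}\otimes_RS\xrightarrow{\ v\otimes s\,\mapsto\, v\iota s\ }M_{j+2}&&(j\text{ odd}),\label{eq:odd}
\end{align}
where
\begin{equation}\label{eq:nu}
\nu(w)=\sum wa_i\pi\otimes b_i=\sum wb_i\pi\otimes a_i .
\end{equation}

Let $\varepsilon=(1,0)\in R\times S$ and identify $S$ with $0\times S$. The \emph{generalized preprojective algebra} $\Lambda$, denoted $\Pi_R(S)$ in \cite{PdT}, is the $R$-algebra generated by $R\times S$ and two elements $\iota=\varepsilon\iota(1-\varepsilon)$ and $\pi=(1-\varepsilon)\pi\varepsilon$ of degree 1, subject to
\begin{equation}\label{eq:relations}
\iota\pi=0,\qquad\sum a_i\pi\iota b_i=0 .
\end{equation}
These relations say exactly that \eqref{eq:even} and \eqref{eq:odd} are complexes. So the modules over $U$ are the graded right $\Lambda$-modules $M$ with $M\varepsilon=\bigoplus_jM_{2j}$. They form a direct summand of $\Gr(\Lambda)$, which is the local description given in \cite{dTP}.

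\section{Central Elements and Noetherianity}

In this section we prove the following.

\begin{theorem}\label{thm:noeth}
If $\G$ is coherent, then $P_n\G$ is noetherian. In particular $\Gr(\A)$ is locally noetherian.
\end{theorem}

We keep the notation of \S\ref{subsec:local} and put $t=\pi\iota\in\Lambda$. Then $\iota t$, $t\pi$ and $t^2$ all vanish.

\begin{lemma}\label{lem:central}
Let $u\in S$ and $\tau=\Tr_{S/R}(u)$. The element
\[
z_u=(\iota u\pi)^2+utut+tu^2t+tutu-\tau\,tut
\]
is central in $\Lambda$.
\end{lemma}

\begin{proof}
It commutes with $\varepsilon$, and we have $\iota z_u=\iota utut=z_u\iota$ and $\pi z_u=tutu\pi=z_u\pi$. It remains to show that $z_u$ commutes with each $s\in S$.

Let $B=S\otimes_RS\otimes_RS$, a free module of rank 4 over its subring $C=S\otimes1\otimes S$. In this proof subscripts indicate tensor positions, so that $u_2=1\otimes u\otimes1$ and $\Delta_{12}=\Delta\otimes1$. By \eqref{eq:relations}, the map
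\[
B\mor\Lambda,\qquad x\otimes x'\otimes x''\mapsto xtx'tx''
\]
kills $C$, $B\Delta_{12}$ and $B\Delta_{23}$. It sends $(s_1-s_3)g$ to $sz_u-z_us$, where
\[
g=u_2(u_1+u_2+u_3-\tau).
\]
So it suffices to prove that
\begin{equation}\label{eq:goal}
(s_1-s_3)g\in C+B\Delta_{12}+B\Delta_{23}.
\end{equation}

Let $\lambda_2=1\otimes\lambda\otimes1:B\to C$. By \eqref{eq:Delta} we have, for all $x\in S$,
\[
x_2\Delta_{12}=x_1\Delta_{12},\qquad x_2\Delta_{23}=x_3\Delta_{23},\qquad\lambda_2(\Delta_{12})=\lambda_2(\Delta_{23})=1 .
\]
Hence $B\Delta_{12}=C\Delta_{12}$, and $F=B/B\Delta_{12}\cong\ker\lambda_2$ is a free $C$-module of rank 3 on which $u_2$ has trace $\tau-u_1$. Let $\alpha$ be multiplication by $u_2-u_3$ on $F$. The adjugate of a $3\times 3$ matrix $\alpha$ is $\alpha^2-\Tr(\alpha)\alpha$ plus a scalar. Thus $\adj\alpha$ is multiplication by an element $h\in B$ with
\[
h\equiv(u_2-u_3)^2-(\tau-u_1-3u_3)(u_2-u_3)\equiv g\pmod{C}.
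\]
The adjugate satisfies $(\adj\alpha)y\wedge y'\wedge y''=y\wedge\alpha y'\wedge\alpha y''$ for all $y,y',y''\in F$. Take $y=1$ and $y'=\Delta_{23}$. Since $\alpha\Delta_{23}=0$ and $y''$ is arbitrary, we obtain
\[
h\wedge\Delta_{23}=0\quad\text{in }\textstyle\bigwedge^2_CF .
\]
The linear form $\psi(y)=\lambda_2\big((s_1-s_2)y\big)$ is well defined on $F$, and $\psi(\Delta_{23})=s_1-s_3$. Contracting with $\psi$ gives $(s_1-s_3)h=\psi(h)\Delta_{23}$ in $F$, which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noeth}]
We first show that $\Lambda$ is noetherian. The $R$-algebra $\varepsilon\Lambda\varepsilon$ is generated by the elements $x_i=\iota a_i\pi$. Let $R'\subset\Lambda$ be the $R$-subalgebra generated by the finitely many central elements $z_{a_i}$ and $z_{a_i+a_j}$. It is commutative and noetherian. As $z_u\varepsilon=(\iota u\pi)^2$, the elements $x_i^2$ and $x_ix_j+x_jx_i$ lie in $R'\varepsilon$. So $\varepsilon\Lambda\varepsilon$ is spanned over $R'$ by the monomials in the $x_i$ with strictly increasing indices. It follows that
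\[
\Lambda=S+(R\varepsilon+S\pi)\,\varepsilon\Lambda\varepsilon\,(R\varepsilon+\iota S)
\]
is a finite $R'$-module, and hence a noetherian ring.

Over each open set of Lemma \ref{lem:bases}, the $\Lambda$-module $P_n\G$ is generated by its component of degree $n$, which is finite over $R$. An ascending chain of submodules of $P_n\G$ therefore stabilizes over each of these finitely many sets, and so it stabilizes.
\end{proof}

A module $M$ is \emph{right bounded} if $M_j=0$ for $j\gg0$, and \emph{torsion} if it is a union of right bounded submodules. By Theorem \ref{thm:noeth} the torsion modules form a localizing subcategory of $\Gr(\A)$. The quotient is $Z=\Proj(\A)$. We use the following general facts on quotients of locally noetherian categories \cite[Chapter III]{Gab}. The quotient functor $p:\Gr(\A)\to Z$ is exact, kills precisely the torsion modules, and has a right adjoint $\omega$ with $p\omega\cong\Id$. The category $Z$ is a locally noetherian Grothendieck category, and its noetherian objects are the $pM$ with $M$ noetherian.

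The pullback functors are $\Pi_n^*=pP_n$. Their right adjoints are $\Pi_{n*}=(\omega(-))_n$.

\section{The Euler Sequence and $\Ext$-Groups}

The aim of this section is the following formula.

\begin{theorem}\label{thm:ext}
Let $m\ge n-1$, $\F\in\Qcoh(X_m)$ and $\G\in\Qcoh(X_n)$. Then for all $i$,
\[
\Ext^i_Z(\Pi_m^*\F,\Pi_n^*\G)\cong\Ext^i_{X_m}(\F,\G\otimes\A_{n,m}).
\]
\end{theorem}

\subsection{Regular Modules}

\begin{definition}
A module $M$ is \emph{$r$-regular} if the complex $K_j(M)$ of \eqref{eq:K} is exact for all $j\ge r$.
\end{definition}

\begin{proposition}\label{prop:regular}
For every $\G\in\Qcoh(X_n)$, the module $P_n\G$ is $(n-1)$-regular. The functors $P_n$ and $\Pi_n^*$ are exact.
\end{proposition}

\begin{proof}
Let $M=P_n\G$. By \eqref{eq:recursion}, regularity amounts to the injectivity of the maps $\nu_j$, which we may check over an open set as in \S\ref{subsec:local}. We prove the following stronger statements, for $u=a_2$ and $u=b_3$ simultaneously:
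\begin{enumerate}
\item[(i)] if $j$ is even and $v,v'\in M_j$ satisfy $v\iota+v'\iota u=0$, then $v=v'=0$;
\item[(ii)] if $j$ is odd and $w\in M_j$ satisfies $w\pi=wu\pi=0$, then $w=0$.
\end{enumerate}
They are trivial for $j<n$. We use induction on $j$ and the exactness of $K_{j-1}(M)$ at its middle term.

In case (ii), \eqref{eq:even} gives $w=v\iota$ and $wu=v'\iota$ with $v,v'\in M_{j-1}$. Then $v'\iota-v\iota u=0$, so $v=0$ by (i), and $w=0$.

In case (i), \eqref{eq:odd} gives $v\otimes1+v'\otimes u=\nu(w)$ with $w\in M_{j-1}$. We compare coefficients in \eqref{eq:nu}, recalling that $a_1=b_4=1$. If $u=a_2$, the coefficients of $a_4$ and $a_3$ vanish, so $w\pi=wb_3\pi=0$. If $u=b_3$, the coefficients of $b_1$ and $b_2$ vanish, so $w\pi=wa_2\pi=0$. Either way $w=0$ by (ii). Since $1$ and $u$ are part of a basis, $v=v'=0$.

Finally, the cokernel of a monomorphism between exact functors is exact. By \eqref{eq:recursion} and induction on $j$, each functor $\G\mapsto(P_n\G)_j$ is therefore exact.
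\end{proof}

The next corollary is not needed for the main theorem.

\begin{corollary}\label{cor:ranks}
Let $d=j-n+1\ge1$. The bimodule $\A_{n,j}$ is locally free. Its rank is $(d,d)$ if $j-n$ is even, $(2d,d/2)$ if $n$ is even and $j$ is odd, and $(d/2,2d)$ if $n$ is odd and $j$ is even.
\end{corollary}

\begin{proof}
Since $-\otimes\A_{n,j}$ is exact, the direct image of $\A_{n,j}$ on $X_n$ is locally free. So $\A_{n,j}$ is Cohen--Macaulay of dimension $\dim X=\dim Y$, and its direct image $(P_n\OO)_j$ on the smooth variety $X_j$ is locally free too. By Proposition \ref{prop:regular}, the ranks $\rho_j$ of the latter satisfy $\rho_j+\rho_{j+2}=4\rho_{j+1}$ for even $j$ and $\rho_j+\rho_{j+2}=\rho_{j+1}$ for odd $j$, starting from $\rho_{n-1}=0$ and $\rho_n=1$. This gives the right ranks. The left ranks follow, because both direct images push forward to the same sheaf on $X$.
\end{proof}

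\begin{lemma}\label{lem:resolution}
If $M$ is $r$-regular, there is an exact sequence in $Z$
\[
0\mor\Pi_{r+2}^*M_r\mor\Pi_{r+1}^*M_{r+1}\mor pM\mor0 .
\]
\end{lemma}

\begin{proof}
The map $\nu_r:M_r\to T_{r+1}M_{r+1}=(P_{r+1}M_{r+1})_{r+2}$ and the identity of $M_{r+1}$ induce a sequence
\[
Q:\qquad0\mor P_{r+2}M_r\mor P_{r+1}M_{r+1}\mor M\mor0,
\]
which is a complex because $\mu_{r+1}\nu_r=0$. Let $Q_j$ be its part of degree $j$. Then $Q_{r+1}$ is clearly exact, and so is $Q_{r+2}=K_r(M)$. All three terms of $Q$ are $(r+1)$-regular, so for $j\ge r+1$ there are short exact sequences of complexes
\[
0\mor Q_j\mor T_{j+1}Q_{j+1}\mor Q_{j+2}\mor0 .
\]
By induction $Q_j$ is exact for all $j\ge r+1$. Hence $pQ$ is exact.
\end{proof}

Taking $M=P_m\F$ and $r=m$ gives the \emph{Euler sequence}
\begin{equation}\label{eq:euler}
0\mor\Pi_{m+2}^*\F\mor\Pi_{m+1}^*T_m\F\mor\Pi_m^*\F\mor0,
\end{equation}
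whose maps are induced by $\eta_m$ and by the identity of $T_m\F$.

\subsection{Proof of Theorem \ref{thm:ext}}

\begin{lemma}\label{lem:injective}
If $J\in Z$ is injective, then $I=\omega J$ is $r$-regular for all $r$.
\end{lemma}

\begin{proof}
Apply $\Hom_Z(-,J)$ to \eqref{eq:euler}. By adjunction we get an exact sequence
\[
0\mor\Hom(\F,I_m)\mor\Hom(T_m\F,I_{m+1})\mor\Hom(\F,I_{m+2})\mor0
\]
with maps $\varphi\mapsto\mu_m\circ T_m\varphi$ and $\psi\mapsto\mu_{m+1}\circ T_{m+1}\psi\circ\eta_m$. Identify the middle term with $\Hom(\F,T_{m+1}I_{m+1})$ through $\psi\mapsto T_{m+1}\psi\circ\eta_m$. The sequence then becomes $\Hom(\F,K_m(I))$. As this is exact for every $\F$, the complex $K_m(I)$ is exact.
\end{proof}

\begin{lemma}\label{lem:cohomology}
Let $M$ be $r$-regular and let $pM\to J^\bullet$ be an injective resolution in $Z$. Then the complex $0\to M\to\omega J^0\to\omega J^1\to\cdots$ is exact in degrees $\ge r$.
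\end{lemma}

\begin{proof}
If a right bounded submodule $N\subset M$ has its last nonzero component in degree $j$, then $N_j\subset\ker\nu_j$, so $j<r$. The kernel of $M\to\omega J^0$ is torsion, and therefore vanishes in degrees $\ge r$. Let $M'$ be the cokernel. For $j\ge r$ the sequence
\[
0\mor K_j(M)\mor K_j(\omega J^0)\mor K_j(M')\mor0
\]
is exact, so $M'$ is $r$-regular by Lemma \ref{lem:injective}. Now repeat the argument with the injective resolution $pM'\to J^1\to J^2\to\cdots$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Let $J^\bullet$ be an injective resolution of $\Pi_n^*\G$. The functor $\Pi_{m*}$ preserves injectives, since its left adjoint is exact. By Proposition \ref{prop:regular} and Lemma \ref{lem:cohomology}, $\Pi_{m*}J^\bullet$ is thus an injective resolution of $(P_n\G)_m=\G\otimes\A_{n,m}$. Now take cohomology in $\Hom_Z(\Pi_m^*\F,J^\bullet)=\Hom_{X_m}(\F,\Pi_{m*}J^\bullet)$.
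\end{proof}

\section{Fullness and the Gram Matrix}

We come to the main theorem. Recall that $\D$ consists of the complexes over $Z$ with bounded noetherian cohomology. It is called \emph{$\Ext$-finite} if $\bigoplus_i\Hom(A,A'[i])$ is finite dimensional for all $A,A'\in\D$.

\begin{theorem}\label{thm:main}
Let $X=Y=\PP^1$, so that $\E={}_f\OO(\ell)_{\Id}$ with $\deg f=4$ and $\ell\in\ZZ$. Let $c\in\ZZ$ and put $d=\ell-c$. Then $\D$ is $\Ext$-finite, and
\[
\big(\Pi_1^*\OO(c),\ \Pi_1^*\OO(c+1),\ \Pi_0^*\OO,\ \Pi_0^*\OO(1)\big)
\]
is a full exceptional sequence in $\D$ with Gram matrix
\[
\begin{bmatrix}
1&2&d+1&d+5\\
0&1&d&d+4\\
0&0&1&2\\
0&0&0&1
\end{bmatrix}.
\]
It is strong if and only if $d\ge0$.
\end{theorem}

The statement in the introduction consists of the cases $c=0$ and $c=\ell$. We need two more lemmas, in which $X$ and $Y$ are still arbitrary.

\begin{lemma}\label{lem:eventually}
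A noetherian module $M$ has coherent components and is $r$-regular for some $r$.
\end{lemma}

\begin{proof}
There is an exact sequence $0\to N\to P\to M\to0$ in which $P$ is a finite sum of modules $P_n\G$ with $\G$ coherent. So the $M_j$ are coherent, and $N$ is noetherian by Theorem \ref{thm:noeth}. For $j\gg0$ the complex $K_j(P)$ is exact by Proposition \ref{prop:regular}, whence
\[
H^i(K_j(M))\cong H^{i+1}(K_j(N)).
\]
The complexes $K_j$ have only three terms. Descending induction on $i$, for all noetherian modules at once, shows that $H^i(K_j(M))=0$ for $j\gg0$.
\end{proof}

\begin{lemma}\label{lem:generation}
As a triangulated category, $\D$ is generated by $\Pi_0^*\coh(X)$ and $\Pi_1^*\coh(Y)$.
\end{lemma}

\begin{proof}
These objects lie in $\D$ by Theorem \ref{thm:noeth}. By \eqref{eq:euler} and induction on $m$ in both directions, the subcategory they generate contains $\Pi_m^*\coh(X_m)$ for all $m$. By Lemmas \ref{lem:eventually} and \ref{lem:resolution} it then contains every noetherian object of $Z$, and so it equals $\D$.
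\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every coherent sheaf on $\PP^1$ has a two-term resolution by sums of line bundles. Every line bundle is obtained from any two consecutive ones through the sequences $0\to\OO(a)\to\OO(a+1)^{\oplus2}\to\OO(a+2)\to0$. Since $\Pi_0^*$ and $\Pi_1^*$ are exact, Lemma \ref{lem:generation} shows that the four objects generate $\D$.

We have $\A_{1,0}=0$ and $\OO(b)\otimes\A_{0,1}=f^*\OO(b)\otimes\OO(\ell)=\OO(4b+\ell)$. So Theorem \ref{thm:ext} gives
\[
\Ext^i_Z\big(\Pi_m^*\OO(a),\Pi_n^*\OO(b)\big)\cong
\begin{cases}
H^i(\PP^1,\OO(b-a))&\text{if }m=n,\\
H^i(\PP^1,\OO(4b+\ell-a))&\text{if }(m,n)=(1,0),\\
0&\text{if }(m,n)=(0,1).
\end{cases}
\]
Hence the sequence is exceptional. The $\Ext$-groups between the generators have finite total dimension, and this property passes to shifts and cones, so $\D$ is $\Ext$-finite. The $\Ext$-groups from the first two objects to the last two are the cohomology groups of $\OO(d)$, $\OO(d+4)$, $\OO(d-1)$ and $\OO(d+3)$. This gives the Gram matrix, and shows that all higher $\Ext$-groups vanish exactly when $d\ge0$.
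\end{proof}

\begin{remark}
For arbitrary $X$ and $Y$, Lemma \ref{lem:cohomology} says that the unit $\G\to R\Pi_{n*}\Pi_n^*\G$ is an isomorphism and that $R\Pi_{0*}\Pi_1^*=0$. With Lemma \ref{lem:generation}, this gives a semiorthogonal decomposition of $\D$ into copies of $D^b(\coh Y)$ and $D^b(\coh X)$, as in Orlov's theorem for a commutative $\PP^1$-bundle.
\end{remark}

\end{document}
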